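\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\nn}[1]{\big\langle\!\big\langle #1\big\rangle\!\big\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Universality Theorem\\ for Random Multiplexing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random multiplexing sends a signal through random phases, a delocalized
unitary transform, and a random interleaver. The theorem behind it, due to
Liu, Chi, Huang, and Zhang, places the equivalent channel in the
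universality class of approximate message passing (AMP) whenever the
physical channel is norm-bounded, is spectrally convergent, and meets an
off-diagonal-sum condition. The original argument imports a Bernstein
inequality for random permutations and applies it to an array that depends
on the permutation. This paper proves the full theorem from first
principles. An explicit identity writes the relevant quadratic form, up to
a uniformly small remainder, as a sum of terms that each change sign when
two coordinates are swapped. Chatterjee's exchangeable-pair argument then
takes two lines. No concentration theorem is imported, and no mean has to
be computed. The proof also gives a finite-size bound and an exact
criterion for membership in the class.
\end{abstract}

\section{Introduction}
AMP-type detectors combine low complexity with a precise performance
analysis, but the analysis needs the right singular vectors of the channel
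to be generic. Physical wireless channels are highly structured and seldom
have this property. Dudeja, Sen, and Lu \cite{DSL} made the requirement
precise by defining a universality class $\mathscr{U}$ of matrices. Liu,
Chi, Huang, and Zhang \cite{RM} proposed to enforce it at the transmitter,
by multiplexing with a random unitary matrix that is independent of the
channel. Later precoding and interleaving schemes follow the same principle
\cite{RP,GIT}.

The link between the transmitter and the detector is \cite[Theorem 1]{RM}.
It asserts that a randomly interleaved transform brings a broad family of
channels into $\mathscr{U}$. The detection, power allocation, and coding
results of \cite{RM} all start from membership in $\mathscr{U}$. A proof of
this theorem that is short and can be checked in full is therefore
desirable.

\subsection{Existing Proof}
The argument in \cite[Appendix B]{RM} runs through four lemmas. It restates
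the theorem by a singular value decomposition, extends the Bernstein
inequality \cite[Theorem 4.3]{BDR} for permuted sums
$\sum_\ell W_{\ell,\pi(\ell)}$ to complex arrays, deduces an entrywise
concentration bound, and computes the mean of a randomly permuted matrix.

The third step has a gap in the arXiv version. The Bernstein inequality
concerns a fixed array, whereas the array $\bm{D}^{(i,j)}$ to which it is
applied in \cite[Appendix B-B]{RM} contains the random permutation. Norm
bounds on the array cannot make up for this dependence. For instance, the
array $W_{a,b}=\operatorname{sgn}(\pi)/N$ has rank one, unit Frobenius norm,
and entries of modulus $1/N$, yet its permuted sum is a uniformly random
sign. The proof below does not use this step, and it confirms the theorem
exactly as stated.

\subsection{Contributions}
This paper offers the following.
\begin{enumerate}
\item We prove \cite[Theorem 1]{RM} under its original hypotheses, using a
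single lemma whose complete proof takes about a page. The tools are the
Cauchy--Schwarz inequality, Markov's inequality, and the Borel--Cantelli
lemma. The new ingredient is the identity \eqref{eq:identity}. It treats the
diagonal, linear, and quadratic parts of a permuted quadratic form together,
and it produces the off-diagonal sum as part of the centering.
\item From the same proof we obtain an explicit finite-size bound and a
necessary and sufficient condition for membership in $\mathscr{U}$. The
off-diagonal-sum condition turns out to be necessary for the discrete
Fourier transform (DFT) and superfluous for a chirped DFT.
\end{enumerate}

\subsection{Related Works}
\subsubsection{Connection to the Method of Exchangeable Pairs}
Bounding a moment generating function through an antisymmetric function of
an exchangeable pair is Chatterjee's version of Stein's method \cite{Cha}.
That paper uses random transpositions for linear permutation statistics.
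For the Ising model, it uses a spin increment multiplied by a function of
the local field. Our function \eqref{eq:F} combines these two ideas, and
Step~3 of the Appendix is Chatterjee's argument in a one-sided form. The use
of convexity to bound only one side of an increment is familiar from Ledoux
\cite{Led}. Exchangeable pairs have also been applied to double-indexed
statistics with uniformly bounded entries \cite{Gho}, to statistical
isometry properties of sensing matrices \cite{LGL}, and to bootstrap
processes \cite{MS}.

\subsubsection{Comparison with General Concentration Theorems}
A tail bound of the order needed here can also be extracted from general
theory, so we claim novelty for the proof of Lemma~\ref{lem:qf} and not for
its order of magnitude. One route uses concentration of convex functions,
which rests on Talagrand's convex distance inequality or on modified
logarithmic Sobolev inequalities \cite{Tal,SS}; see \cite{Ada} for the
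passage to quadratic forms. Another uses the inequalities of Zou, Xu, Ding,
and Han \cite{ZXDH}, which rest on a Hoeffding decomposition, combinatorial
decoupling, and Gaussian randomization. These results are much more general
than Lemma~\ref{lem:qf}. On either route, however, the main work lies inside
the quoted theorem, and the mean must still be found separately.

\subsubsection{Connection to the Diagonal Case}
For channels with a diagonal Gram matrix, the theorem goes back to
\cite[Lemma 3]{DSL} over the real field. The statistics to be controlled are
then linear permuted sums. For a general channel they are quadratic.

\subsection{Notations}
We write $[N]=\{1,\dots,N\}$ and $r_+=\max\{r,0\}$. The superscripts $*$ and
$\HH$ stand for the conjugate and the conjugate transpose. The standard basis
vectors are $\bm{e}_i$, and $\bm{1}$ is their sum. For vectors, $\|\cdot\|$
and $\|\cdot\|_\infty$ are the Euclidean and maximum norms. For matrices,
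$\|\cdot\|_2$ is the largest singular value and $\|\cdot\|_{\max}$ is the
largest modulus of an entry. The off-diagonal sum is
$\off(\bm{B})=\sum_{a\neq b}B_{a,b}$, which is real for Hermitian $\bm{B}$.
The relation $a_N\lesssim b_N$ means $a_N=O(b_N)$ as $N\to\infty$. In
asymptotic statements, a matrix stands for a sequence indexed by its number
of columns $N$.

\begin{definition}[Spectral Convergence \cite{RM}]
We call $\bm{A}\in\mathbb{C}^{M\times N}$ spectrally convergent if some
compactly supported probability measure $\nu$ on $[0,\infty)$ satisfies
$\tr[(\bm{A}^{\HH}\bm{A})^k]/N\to\int\lambda^k\,\nu(\mathrm{d}\lambda)$ for
every integer $k\geq1$.
\end{definition}

\subsection{Paper Outline}
Section~\ref{sec:pre} recalls the model. Section~\ref{sec:main} states the
theorem and derives it from one lemma, which is proved in the Appendix.
Section~\ref{sec:dis} examines the off-diagonal-sum condition and is not
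needed for the proof.

\section{Preliminaries}\label{sec:pre}
\subsection{Linear Systems and the Universality Class}
A signal $\bm{s}$ is multiplexed by a unitary matrix $\bm{\Xi}$ and received
as $\bm{y}=\bm{A}\bm{\Xi}\bm{s}+\bm{n}$, where
$\bm{A}\in\mathbb{C}^{M\times N}$ is the channel and $\bm{n}$ is noise. Only
the equivalent channel $\bm{A}\bm{\Xi}$ concerns us.

\begin{definition}[Universality Class \cite{DSL,RM}]\label{def:U}
The class $\mathscr{U}$ consists of the products $\bm{J}\bm{D}$ with the
following properties.
\begin{enumerate}
\item $\bm{D}$ is diagonal, with independent diagonal entries uniform on the
unit circle.
\item $\bm{J}$ is deterministic and spectrally convergent, and
$\|\bm{J}\|_2\lesssim1$.
\item For every integer $k\geq1$ and every $\epsilon>0$,
\begin{equation}\label{eq:iso}
\Big\|(\bm{J}^{\HH}\bm{J})^k-\frac{\tr[(\bm{J}^{\HH}\bm{J})^k]}{N}\bm{I}
\Big\|_{\max}\lesssim N^{-1/2+\epsilon}.
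\end{equation}
\end{enumerate}
As in \cite{DSL,RM}, a random $\bm{J}$ is allowed if it is independent of
$\bm{D}$ and almost every realization has properties 2) and 3). We then say
that $\bm{J}\bm{D}\in\mathscr{U}$ almost surely.
\end{definition}

\subsection{Key Challenge}
Condition \eqref{eq:iso} leads to quadratic forms
$\bm{x}^{\HH}\bm{B}\bm{x}$, where $\bm{B}$ has bounded norm and $\bm{x}$ is a
random rearrangement of a vector with entries of size about $N^{-1/2}$. Their
fluctuations must be shown to be of about that same size. One swap of two
coordinates can already change the form by that much, so a bounded-difference
argument fails. However, the effect of swapping coordinates $a$ and $b$ is
governed by the entries $a$ and $b$ of $\bm{B}\bm{x}$, and this vector has
bounded Euclidean norm. Hence swaps are small in mean square, for every
$\bm{x}$. The task is to turn this into a tail bound without a functional
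inequality on the symmetric group.

\section{Universality of Random Multiplexing}\label{sec:main}
\subsection{Permutation-Invariant Matrices}
\begin{theorem}[{Permutation-Invariant Matrices \cite[Theorem 1]{RM}}]
\label{thm:main}
Let $\bm{A}$ be spectrally convergent with $\|\bm{A}\|_2\lesssim1$, and assume
that
\begin{equation}\label{eq:off}
\big|\off\big((\bm{A}^{\HH}\bm{A})^k\big)\big|\lesssim N^{1/2+\epsilon}
\quad\text{for every integer $k\geq1$ and every $\epsilon>0$.}
\end{equation}
Let $\bm{\Xi}=\bm{\Pi}\bm{U}\bm{D}$, where
\begin{enumerate}
\item $\bm{D}$ is the random phase matrix of Definition~\ref{def:U};
\item $\bm{\Pi}$ is uniform over the $N\times N$ permutation matrices and
independent of $\bm{D}$;
\item $\bm{U}$ is deterministic and unitary, and
$\|\bm{U}\|_{\max}\lesssim N^{-1/2+\epsilon}$ for every $\epsilon>0$.
\end{enumerate}
Then $\bm{A}\bm{\Xi}\in\mathscr{U}$ almost surely.
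\end{theorem}

The proof needs one estimate.

\begin{lemma}[Permuted Quadratic Forms]\label{lem:qf}
Let $\bm{B}\in\mathbb{C}^{N\times N}$ be Hermitian positive semidefinite. Let
$\bm{u}\in\mathbb{C}^N$ and $\delta>0$ satisfy $\|\bm{u}\|\leq1$ and
$\|\bm{u}\|_\infty\leq\delta$. Put $\mu=\frac1N\sum_a u_a$ and
\begin{equation}\label{eq:g}
g(\bm{x})=\bm{x}^{\HH}\bm{B}\bm{x}-\frac{\tr\bm{B}}{N}\|\bm{u}\|^2
-|\mu|^2\off(\bm{B}).
\end{equation}
Then, for a uniform permutation matrix $\bm{\Pi}$ and every $t\geq0$,
\begin{equation}
\Pr\big(|g(\bm{\Pi}\bm{u})|>(2+8t)\,\delta\,\|\bm{B}\|_2\big)
\leq2\ee^{-t^2/2}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}
The matrix $\bm{J}=\bm{A}\bm{\Pi}\bm{U}$ is independent of $\bm{D}$ and has the
singular values of $\bm{A}$, so only \eqref{eq:iso} requires proof. Fix $k$
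and put $\bm{B}=(\bm{A}^{\HH}\bm{A})^k$. Then
$(\bm{J}^{\HH}\bm{J})^k=\bm{U}^{\HH}\bm{\Pi}^{\HH}\bm{B}\bm{\Pi}\bm{U}$, which
has the same trace as $\bm{B}$. Define
\begin{equation}\label{eq:Delta}
\bm{\Delta}=(\bm{J}^{\HH}\bm{J})^k-\frac{\tr\bm{B}}{N}\bm{I}
-\off(\bm{B})\,\bm{c}\bm{c}^{\HH},
\qquad\bm{c}=\frac1N\bm{U}^{\HH}\bm{1}.
\end{equation}
Since $\|\bm{c}\|^2=1/N$, condition \eqref{eq:off} gives
$\|\off(\bm{B})\bm{c}\bm{c}^{\HH}\|_{\max}\lesssim N^{-1/2+\epsilon}$. It
remains to bound $\bm{\Delta}$.

For $i,j\in[N]$, possibly equal, polarization gives
\begin{equation}
\Delta_{i,j}=\sum_{\omega\in\{\pm1,\pm\ii\}}
\omega^*\,\bm{w}_\omega^{\HH}\bm{\Delta}\bm{w}_\omega,
\qquad\bm{w}_\omega=\frac{\bm{e}_i+\omega\bm{e}_j}{2}.
\end{equation}
The vector $\bm{u}=\bm{U}\bm{w}_\omega$ has
$\|\bm{u}\|=\|\bm{w}_\omega\|\leq1$,
$\|\bm{u}\|_\infty\leq\|\bm{U}\|_{\max}$, and
$\mu=\bm{c}^{\HH}\bm{w}_\omega$. Therefore
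$\bm{w}_\omega^{\HH}\bm{\Delta}\bm{w}_\omega=g(\bm{\Pi}\bm{u})$. Apply
Lemma~\ref{lem:qf} with $t=\sqrt{8\ln N}$ to each of the $4N^2$ triples
$(i,j,\omega)$. For $N\geq3$ we have $4(2+8t)\leq100\sqrt{\ln N}$, so the union
bound yields
\begin{equation}\label{eq:finite}
\Pr\Big(\|\bm{\Delta}\|_{\max}>
100\,\|\bm{A}\|_2^{2k}\,\|\bm{U}\|_{\max}\sqrt{\ln N}\Big)\leq\frac{8}{N^2}.
\end{equation}
By the Borel--Cantelli lemma, almost surely
$\|\bm{\Delta}\|_{\max}\lesssim N^{-1/2+\epsilon}$ for all $\epsilon>0$.
Intersecting these events over the countably many $k$ proves
\eqref{eq:iso}.\hfill\IEEEQED

\smallskip
\textbf{Remark:} The law of $\bm{D}$ plays no role, so the proof also covers
the real class of \cite{DSL}, in which signs replace phases. A random channel
that is independent of $(\bm{\Pi},\bm{D})$ and meets the hypotheses almost
surely is handled by conditioning on it.

\section{Discussions}\label{sec:dis}
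\subsection{An Exact Criterion}
The finite-size bound \eqref{eq:finite} holds for every $\bm{A}$ and every
unitary $\bm{U}$. For a norm-bounded channel and a delocalized transform, the
rank-one term in \eqref{eq:Delta} is thus the only possible obstruction to
\eqref{eq:iso}.

\begin{corollary}[Exact Criterion]\label{cor:iff}
Keep all hypotheses of Theorem~\ref{thm:main} except \eqref{eq:off}. Then
$\bm{A}\bm{\Xi}\in\mathscr{U}$ almost surely if and only if, for every integer
$k\geq1$ and every $\epsilon>0$,
\begin{equation}\label{eq:iff}
\big|\off\big((\bm{A}^{\HH}\bm{A})^k\big)\big|\cdot
\|\bm{U}^{\HH}\bm{1}\|_\infty^2\lesssim N^{3/2+\epsilon}.
\end{equation}
\end{corollary}
\begin{IEEEproof}
The left side of \eqref{eq:iso} is the same for $\bm{J}$ and $\bm{J}\bm{D}$, so
it does not depend on how $\bm{A}\bm{\Xi}$ is factored. By \eqref{eq:Delta} and
\eqref{eq:finite}, it almost surely differs from
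$|\off(\bm{B})|\,\|\bm{U}^{\HH}\bm{1}\|_\infty^2/N^2$ by
$O(N^{-1/2+\epsilon})$ for every $\epsilon>0$.
\end{IEEEproof}

\subsection{Choice of the Transform}
\begin{itemize}
\item \emph{Transforms with a constant column:} The DFT and the
Walsh--Hadamard transform have $\|\bm{U}^{\HH}\bm{1}\|_\infty^2=N$, so
\eqref{eq:iff} coincides with \eqref{eq:off}. For these transforms, this proves
the necessity that \cite[Section VII-A]{RM} illustrates by an example.
\item \emph{Transforms with small column sums:} For positive semidefinite
$\bm{B}$, both $\bm{1}^{\HH}\bm{B}\bm{1}$ and $\tr\bm{B}$ lie in
$[0,N\|\bm{B}\|_2]$, so $|\off(\bm{B})|\leq N\|\bm{B}\|_2$. Hence
\eqref{eq:iff} is automatic when
$\|\bm{U}^{\HH}\bm{1}\|_\infty\lesssim N^{1/4}$. An example is
$\bm{U}=\diag(\xi_0,\dots,\xi_{N-1})\,\bm{T}$, where $\bm{T}$ is the unitary
DFT and $\xi_n=\ee^{\ii\pi n(n+N)/N}$ is a Zadoff--Chu-type chirp \cite{Chu}.
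The chirp has period $N$, and
$\sum_n\xi_{n+\ell}\,\xi_n^*=\xi_\ell\sum_n\ee^{2\pi\ii n\ell/N}=0$ for
$0<\ell<N$. Its spectrum is therefore flat, which gives
$\|\bm{U}^{\HH}\bm{1}\|_\infty=1$.
\end{itemize}

\section{Conclusion}
The universality theorem for random multiplexing follows from one identity,
the invariance of a uniform permutation under swaps, and the Cauchy--Schwarz
inequality. The same argument shows exactly when the off-diagonal-sum
condition is needed. Our results concern membership in $\mathscr{U}$. The
replica predictions and the complex-valued state evolution assumed in
\cite{RM}, and the conjecture made there about matrices outside
$\mathscr{U}$, are separate questions that we do not address.

\appendix[Proof of Lemma~\ref{lem:qf}]
The case $\bm{B}=\bm{0}$ is trivial, so we may scale to $\|\bm{B}\|_2=1$. Put
$\bm{x}=\bm{\Pi}\bm{u}$ and $g=g(\bm{x})$. Replacing $\bm{B}$ by
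$\bm{I}-\bm{B}$ turns $g$ into $-g$. It therefore suffices to show that
\begin{equation}\label{eq:goal}
\Pr\big(g>(2+8t)\delta\big)\leq\ee^{-t^2/2}
\quad\text{whenever }\bm{0}\preceq\bm{B}\preceq\bm{I}.
\end{equation}
Let $\bm{C}$ be $\bm{B}$ with its diagonal set to zero, and put
\begin{equation}
\bm{h}=\bm{C}(\bm{x}+\mu\bm{1}),\qquad\bm{z}=\bm{B}\bm{x}.
\end{equation}
As $\bm{C}$ is a difference of two matrices between $\bm{0}$ and $\bm{I}$, we
have $\|\bm{C}\|_2\leq1$. Also $\|\mu\bm{1}\|\leq\|\bm{x}\|\leq1$. Thus
$\|\bm{h}\|\leq2$ and $\|\bm{z}\|\leq1$.

\smallskip
\emph{Step 1: The identity.} For $a,b\in[N]$, let $d_{a,b}=x_a-x_b$. Swapping
coordinates $a$ and $b$ of $\bm{x}$ gives
$\bm{x}^{a,b}=\bm{x}-d_{a,b}(\bm{e}_a-\bm{e}_b)$, and we write
$g^{a,b}=g(\bm{x}^{a,b})$. Define the following real function of $\bm{x}$:
\begin{equation}\label{eq:F}
F_{a,b}=B_{a,a}\big(|x_a|^2-|x_b|^2\big)
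+\Re\Big\{d_{a,b}^*\Big(h_a+\tfrac12C_{a,b}\,d_{a,b}\Big)\Big\}.
\end{equation}
The swap negates $d_{a,b}$ and, because $C_{a,a}=0$, adds $C_{a,b}d_{a,b}$ to
$h_a$. It thus leaves $h_a+\frac12C_{a,b}d_{a,b}$ unchanged. Consequently,
\emph{$F_{a,b}$ changes sign when $\bm{x}$ is replaced by $\bm{x}^{a,b}$.}

Put $R=\frac1{2N}\sum_{a,b}|d_{a,b}|^2\,\Re C_{a,b}$. Since
$\frac1N\sum_b d_{a,b}=x_a-\mu$,
\begin{align}
\frac1N\sum_{a,b}F_{a,b}
&=\sum_aB_{a,a}|x_a|^2-\frac{\tr\bm{B}}{N}\|\bm{u}\|^2
+\Re\big\{(\bm{x}-\mu\bm{1})^{\HH}\bm{C}(\bm{x}+\mu\bm{1})\big\}+R\nonumber\\
&=g+R.\label{eq:identity}
\end{align}
The last equality holds because $\bm{C}$ is Hermitian, so that the real part
equals $\bm{x}^{\HH}\bm{C}\bm{x}-|\mu|^2\off(\bm{B})$.

\smallskip
\emph{Step 2: Bounds valid for every permutation.} We have
$|d_{a,b}|\leq|x_a|+|x_b|\leq2\delta$, and the entries of $\bm{B}$ and $\bm{C}$
have modulus at most $1$. Hence
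\begin{subequations}\label{eq:pointwise}
\begin{align}
\tfrac12|d_{a,b}|^2&\leq\delta\,\big(|x_a|+|x_b|\big),\\
|F_{a,b}|&\leq2\delta\,\big(|x_a|+|x_b|+|h_a|\big),\\
g-g^{a,b}\overset{(a)}{\leq}2\,\Re\big\{(\bm{x}-\bm{x}^{a,b})^{\HH}\bm{z}\big\}
&\leq4\delta\,\big(|z_a|+|z_b|\big),
\end{align}
\end{subequations}
where the two sides of $(a)$ differ by
$(\bm{x}-\bm{x}^{a,b})^{\HH}\bm{B}(\bm{x}-\bm{x}^{a,b})\geq0$.

Give $N\times N$ arrays the norm
$\nn{W}=\big(\frac1N\sum_{a,b}|W_{a,b}|^2\big)^{1/2}$. For any vector $\bm{v}$,
the arrays $W_{a,b}=|v_a|$ and $W_{a,b}=|v_b|$ both have norm $\|\bm{v}\|$. By
the triangle inequality, the three right sides in \eqref{eq:pointwise} have
norms at most $2\delta$, $8\delta$, and $8\delta$. Moreover,
$\nn{\bm{C}}\leq\|\bm{C}\|_2\leq1$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:CS}
|R|\leq2\delta,\qquad
\frac1N\sum_{a,b}|F_{a,b}|\,(g-g^{a,b})_+\leq64\delta^2.
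\end{equation}

\smallskip
\emph{Step 3: The tail bound.} Let $\lambda\geq0$. Swapping coordinates $a$ and
$b$ preserves the law of $\bm{x}$, negates $F_{a,b}$, and leaves
$\min\{\ee^{\lambda g},\ee^{\lambda g^{a,b}}\}$ unchanged. The product of
$F_{a,b}$ and this minimum therefore has mean zero. Subtracting it and using
$1-\ee^{-r}\leq r$, we get
\begin{equation}\label{eq:swap}
\E\big[F_{a,b}\,\ee^{\lambda g}\big]
=\E\Big[F_{a,b}\big(\ee^{\lambda g}-\ee^{\lambda g^{a,b}}\big)_+\Big]
\leq\lambda\,\E\big[|F_{a,b}|\,(g-g^{a,b})_+\,\ee^{\lambda g}\big].
\end{equation}
Let $m(\lambda)=\E[\ee^{\lambda g}]$, which is a finite sum. By
\eqref{eq:identity}, \eqref{eq:swap}, and \eqref{eq:CS},
\begin{equation}
m'(\lambda)=\frac1N\sum_{a,b}\E\big[F_{a,b}\,\ee^{\lambda g}\big]
-\E\big[R\,\ee^{\lambda g}\big]
\leq\big(64\delta^2\lambda+2\delta\big)\,m(\lambda).
\end{equation}
Since $m(0)=1$, integration gives
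$\ln m(\lambda)\leq32\delta^2\lambda^2+2\delta\lambda$. Markov's inequality with
$\lambda=t/(8\delta)$ then yields
\begin{equation}
\Pr\big(g>(2+8t)\delta\big)
\leq\exp\big(32\delta^2\lambda^2-8t\delta\lambda\big)=\ee^{-t^2/2},
\end{equation}
which is \eqref{eq:goal}.\hfill\IEEEQED

\end{document}
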